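\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short construction of hypergraphs without tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tight cycle in a $k$-uniform hypergraph is a cyclic sequence of more than $k$ distinct vertices in which any $k$ consecutive vertices form an edge. S\'os and Verstra\"ete asked whether $\binom{n-1}{k-1}$ is the largest number of edges that an $n$-vertex hypergraph can have without such a cycle. Huang and Ma showed that for each $k\ge 3$ this number can be exceeded by a constant factor. We give a short proof of their theorem. The construction is explicit, is the same for all $k$, and uses nothing beyond addition modulo an integer.
\end{abstract}

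\section{Introduction}\label{sec_intro}

Among graphs on $n$ vertices with no cycle, the star has the largest possible number of edges, namely $n-1$. One may ask whether stars play the same role for hypergraphs. The answer depends on which of the several notions of a hypergraph cycle is used (see the survey \cite{V}), and this note deals with tight cycles.

For $\ell\ge k+1$, the \emph{tight cycle} $TC_\ell^k$ has distinct vertices $v_0,\dots,v_{\ell-1}$ and edges $\{v_i,\dots,v_{i+k-1}\}$, where indices are read modulo $\ell$. A $k$-uniform hypergraph containing no $TC_\ell^k$ of any length is \emph{tight-cycle-free}, and $f_k(n)$ is the largest size of such a hypergraph on $n$ vertices. The \emph{full-$k$-star} consists of all $k$-sets through a fixed vertex, its \emph{center}. No vertex lies in every edge of a tight cycle, so the full-$k$-star shows that $f_k(n)\ge\binom{n-1}{k-1}$. S\'os and, independently, Verstra\"ete (see \cite{V}) asked whether equality holds. Huang and Ma \cite{HM} proved that it does not.

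\begin{theorem}[Huang and Ma]\label{thm_main}
Let $k\ge 3$. There is $c=c(k)>0$ such that all sufficiently large $n$ satisfy
$$f_k(n)\ge(1+c)\binom{n-1}{k-1}.$$
\end{theorem}

Their proof finds a modification of the star, on $O(k^3)$ vertices, that gains one edge, and then packs many copies of it using R\"odl's theorem \cite{R}. Later B.~Janzer \cite{J} proved the stronger bound $f_k(n)=\Omega(n^{k-1}\log n/\log\log n)$, by an argument that is also the simplest earlier proof of Theorem~\ref{thm_main} known to us. He takes a dense graph of large girth, almost covers $K_{n,n}$ by random copies of it, turns the cover into a $3$-uniform hypergraph, and raises the uniformity by induction. In the other direction, Sudakov and Tomon \cite{ST} showed that $f_k(n)\le n^{k-1+o(1)}$, and Letzter \cite{L} improved this to $O(n^{k-1}(\log n)^5)$.

In this note we prove Theorem~\ref{thm_main} with no packing theorem, no graphs of large girth, no probability and no induction. Here is the whole construction. Take the full-$k$-star with center $0$, and among its other vertices set aside a copy of $\mathbb Z_m$ and $m$ pairs $\{a_i,b_i\}$, $i\in\mathbb Z_m$, all disjoint, where $m=\lfloor (n-1)/3\rfloor$.
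\begin{quote}
\emph{For each $(k-1)$-set $S\subseteq\mathbb Z_m$, with sum $i$ say, replace the edge $S\cup\{0\}$ by the two edges $S\cup\{a_i\}$ and $S\cup\{b_i\}$. Then delete all edges containing one of the triples $\{0,a_i,b_i\}$.}
\end{quote}
The first step gains $\binom{m}{k-1}$ edges and the second loses only $O(n^{k-2})$.

The ingredients have the following sources. Trading one edge of the star for two is the idea of the $3$-uniform example of Huang and Ma \cite[Proposition~2.1]{HM}, and we exclude cycles of length $k+1$ as they do in \cite[Lemma~3.3]{HM}. Giving each class of a partition its own additional vertices is the idea of Janzer \cite{J}. Partitioning sets by their sum is due to Graham and Sloane \cite{GS}. Our contribution is to observe that if the star is kept, then these very sparse classes suffice: no tight cycle can use three new edges in a row, and the remaining cycles can be destroyed at negligible cost.

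Section~\ref{sec_warmup} illustrates the idea for $k=3$. Section~\ref{sec_proof}, which can be read on its own, contains the complete proof. In Section~\ref{sec_remarks} we comment on the value of $c$. We write $[n]=\{1,\dots,n\}$, and $e(H)$ for the number of edges of $H$. Asymptotic notation refers to fixed $k$ and $n\to\infty$.

\section{Warm-up}\label{sec_warmup}

A single pair $\{a,b\}$ is already enough to beat the full-$3$-star.

\begin{proposition}
If $n\ge 7$ is odd, then $f_3(n)\ge\binom{n-1}{2}+\frac{n-5}{2}$.
\end{proposition}

\begin{proof}
Take the full-$3$-star with center $0$, two further vertices $a,b$, and a perfect matching $M$ on the remaining $n-3$ vertices. For each $xy\in M$ replace $0xy$ by $axy$ and $bxy$, and then delete $0ab$. The net gain is $(n-3)/2-1$ edges.

Each new triple shares two vertices with only one other new triple, so a tight cycle cannot have three consecutive new edges. It therefore passes through $0$ and has length $4$ or $5$. A cycle of length $4$ contains a new triple $axy$ or $bxy$, and then needs $0xy$. A cycle of length $5$ has the form $0,a,x,y,b$, and needs $0ab$. Both triples were deleted.
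\end{proof}

The point is that the one deleted triple $0ab$ serves the entire matching. The complete graph $K_m$ splits into $m$ matchings, and giving each its own pair turns the linear gain into a quadratic one.

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We first isolate the property that rules out tight cycles, and then check it for our construction.

\subsection{The key lemma}

Let $F$ be a $k$-uniform hypergraph on $[n-1]$. Suppose that each edge of $F$ is split into one vertex, its \emph{tip}, and a $(k-1)$-set, its \emph{kernel}, and that some pairs of vertices of $[n-1]$ are declared to be \emph{twins}.

\begin{lemma}\label{lem_key}
Let $k\ge3$, and assume that
\begin{itemize}
\item[$(*)$] any two edges of $F$ with exactly $k-1$ common vertices have the same kernel, and their tips are twins.
\end{itemize}
Form $H$ from the full-$k$-star on $\{0\}\cup[n-1]$ with center $0$ by adding $F$ and deleting
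\begin{itemize}
\item[(i)] the edge $S\cup\{0\}$ for each kernel $S$, and
\item[(ii)] each edge of the star that contains a pair of twins.
\end{itemize}
Then $H$ is tight-cycle-free.
\end{lemma}

\begin{proof}
Suppose that $C=v_0v_1\cdots v_{\ell-1}$ is a tight cycle in $H$, and put $e_i=\{v_i,\dots,v_{i+k-1}\}$. No three consecutive edges $e_{i-1},e_i,e_{i+1}$ lie in $F$, since by $(*)$ the two different sets $e_{i-1}\cap e_i$ and $e_i\cap e_{i+1}$ would both be the kernel of $e_i$. Hence $C$ passes through $0$, say $v_0=0$. The edges $e_1,\dots,e_{\ell-k}$ avoid $0$ and so lie in $F$, which gives $\ell\le k+2$.

If $\ell=k+1$, then every $k$-subset of $e_1\cup\{0\}$ is an edge of $C$. One of them is the kernel of $e_1$ together with $0$, which was deleted in (i).

If $\ell=k+2$, then $(*)$ applied to $e_1$ and $e_2$ shows that $v_1$ and $v_{k+1}$ are twins. The vertices $v_{k+1},0,v_1$ are consecutive on $C$. As $k\ge3$, they lie in a common edge of $C$, which was deleted in (ii).
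\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $m=\lfloor(n-1)/3\rfloor$. Identify $m$ vertices of $[n-1]$ with $\mathbb Z_m$, and name $2m$ further vertices $a_i,b_i$ for $i\in\mathbb Z_m$. The pairs of twins are the pairs $\{a_i,b_i\}$. For each $(k-1)$-set $S\subseteq\mathbb Z_m$, let $i=\sum_{x\in S}x$ and put the edges $S\cup\{a_i\}$ and $S\cup\{b_i\}$ into $F$, both with kernel $S$.

To check $(*)$, take two edges of $F$ with exactly $k-1$ common vertices. If they had the same tip, their kernels would have the same sum and differ in exactly one element, which is impossible. So the tips are different. Tips lie outside $\mathbb Z_m$, so the $k-1$ common vertices form the kernel of both edges, and the tips are $a_i$ and $b_i$ for the same $i$.

Thus the hypergraph $H$ of Lemma~\ref{lem_key} is tight-cycle-free. We added $2\binom{m}{k-1}$ edges to the star, and deleted $\binom{m}{k-1}$ edges in (i) and at most $m\binom{n-3}{k-3}=O(n^{k-2})$ edges in (ii). Therefore
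$$e(H)\ge\binom{n-1}{k-1}+\binom{m}{k-1}-m\binom{n-3}{k-3}
=\left(1+3^{1-k}-o(1)\right)\binom{n-1}{k-1},$$
and the theorem holds with $c=3^{-k}$.
\end{proof}

\section{Concluding remarks}\label{sec_remarks}

The construction above was chosen for brevity. We close with two remarks on how far Lemma~\ref{lem_key} can go.

\begin{itemize}
\item Another choice of $F$ shows that Theorem~\ref{thm_main} holds for every $c<1/k$. For $k=3$ this improves on the constant $1/5$ in \cite[Theorem~3.2]{HM}.

Let $t=\lfloor\sqrt n\rfloor$ and $m=\lfloor(n-1)/t\rfloor$. Identify $mt$ vertices of $[n-1]$ with $\mathbb Z_m\times\mathbb Z_t$, and call two of them twins if their first coordinates agree. By the pigeonhole principle, there is a family $\mathcal B$ of at least $\binom mk/m$ subsets of $\mathbb Z_m$ of size $k$, all with the same sum. Distinct members of $\mathcal B$ share at most $k-2$ elements. For each $B\in\mathcal B$ fix an ordering $x_1,\dots,x_k$ of $B$, and put into $F$ all the sets
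$$\{(x_1,y_1),\dots,(x_k,y_k)\}\quad\text{with}\quad y_1+\dots+y_{k-1}=0\ \text{ in }\mathbb Z_t,$$
with tip $(x_k,y_k)$. Two edges with exactly $k-1$ common vertices come from the same $B$ and differ in a single $y_j$. The equation forces $j=k$, so $(*)$ holds. Each $B$ contributes $t^{k-1}$ edges and $t^{k-2}$ kernels. The gain over the star is thus at least
$$\frac{t^{k-1}-t^{k-2}}{m}\binom mk-m\binom t2\binom{n-3}{k-3}
=\left(\frac1k-o(1)\right)\binom{n-1}{k-1}.$$

\item Under $(*)$, every edge of $F$ has $k-1$ subsets of size $k-1$ that lie in no other edge of $F$, namely those containing its tip. Hence $e(F)\le\frac1{k-1}\binom{n-1}{k-1}$, and the lemma cannot give $c>1/(k-1)$. In particular, it does not recover Janzer's stronger result that $f_k(n)/n^{k-1}\to\infty$. To our knowledge, the order of magnitude of $f_k(n)$ is still unknown for every $k\ge3$.
\end{itemize}

\end{document}
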